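\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\dt}{\widetilde{d}}
\newcommand{\nt}{\widetilde{\nabla}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Juhl's Formulae for Forms and Spinors]
{Juhl's Formulae for Differential Forms and Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

Juhl's formulae \cite{J2}, \cite{J3} compute the GJMS operators and
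$Q$-curvatures of an arbitrary metric from the Taylor coefficients of its
Poincar\'e metric. Fefferman and Graham \cite{FG2} rederived them from the
ambient construction of \cite{GJMS}. That construction has counterparts for
differential forms, due to Branson and Gover \cite{BG}, and for spinors
\cite{HS}, \cite{GMP}. In this paper we show that all four of Juhl's formulae
extend to differential forms with their constants unchanged, and we prove
explicit and recursive formulae for the conformal powers of the Dirac
operator. No assumption is made on the metric.

Let $g$ be a pseudo-Riemannian metric on a manifold $M$ of dimension
$n\geq 3$. We write its Poincar\'e and ambient metrics \cite{FG1} as
$$
g_+=r^{-2}(dr^2+h_r),\qquad
\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2h_r,\qquad \rho=-r^2/2,
$$
where $h_r$ is a formal power series in $r^2$ with $h_0=g$. Stars denote formal
adjoints, taken with respect to $g$ for operators on $M$. On ambient forms set
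$\Dt=-(\dt\,\dt^*+\dt^*\dt)$. Let $X=t\pa_t$ and $Y=t^{-2}\pa_\rho$, so that
the dual 1-forms are $X^\flat=d(\rho t^2)$ and $Y^\flat=dt/t$.

Fix a degree $k$ with $0\leq k\leq n/2$ and put
$$
\beta=n/2-k.
$$
(Higher degrees reduce to these by Hodge duality.) For $N\geq 1$ and a
$k$-form $f$ on $M$, define $P_{2N}f$ and $G_{2N}f$ by
\begin{equation}\label{Pdef}
\begin{split}
\iota_X\Dt^{N+1}\big(&X^\flat\wedge t^{N-\beta}f\big)\big|_{\rho=0,t=1}\\
&=-2(N+1)(N+\beta)\big(P_{2N}f+d\rho\wedge G_{2N}f\big).
\end{split}
\end{equation}
If $f$ is closed, define $Q_{2N}f$ by
\begin{equation}\label{Qdef}
\iota_X\iota_Y\Dt^{N}\big(X^\flat\wedge Y^\flat\wedge t^{N-\beta}f\big)
\big|_{\rho=0,t=1}=(-1)^N(N+\beta)\,Q_{2N}f.
\end{equation}
Up to nonzero constant factors, $P_{2N}$ is the conformally covariant
Branson--Gover operator of order $2N$ on $k$-forms, and in the critical case
$N=\beta$, $G_{2N}$ is its gauge companion and $Q_{2N}$ is the Branson--Gover
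$Q$-operator. See \cite{BG} and the account in \cite{AG}. We will see that
\begin{equation}\label{PQ}
P_{2N}f=(-1)^N(\beta-N)\,Q_{2N}f\qquad\text{if } df=0.
\end{equation}
For $k=0$, $P_{2N}$ is the GJMS operator and $Q_{2N}1$ is the $Q$-curvature,
both normalized as in \cite{FG2}.

Call $N$ \emph{admissible} if $n$ is odd, or $N<n/2$, or $N=n/2$ and $k=0$.
In this range, which includes all the critical cases, the operators above and
the building blocks below depend only on $g$. For $n$ even and $k\geq 1$,
\cite{BG} also obtains operators of order $n$ by a separate construction. We
do not treat these.

To state the formulae we need a replacement for the square root of the volume
ratio. Define endomorphisms $V(r)$ and $S(r)$ of $\Lambda T^*M$ by
$$
\langle a,b\rangle_{h_r}\,dv_{h_r}=\langle Va,b\rangle_g\,dv_g,\qquad
S'=\tfrac12 SV^{-1}V',\quad S(0)=1,
$$
where $'=\pa_r$, and set $d_r=S\,d\,S^{-1}$. On $k$-forms let
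\begin{equation}\label{Ndef}
\cN(r)=d_rd_r^*+S\Big((S^{-1})''+\frac{2\beta+1}{r}(S^{-1})'\Big)
=\sum_{N\geq 1}\cN_{2N}r^{2N-2}.
\end{equation}
Let $W(r)=1+\sum_{N\geq 1}W_{2N}r^{2N}$ be the series of differential operators
on $k$-forms whose inverse solves
\begin{equation}\label{Wdef}
(W^{-1})''+\frac{2\beta+1}{r}(W^{-1})'=W^{-1}\cN(r).
\end{equation}
Finally define operators $\cM_{2N}$ on $k$-forms by
\begin{equation}\label{Mdef}
\begin{split}
\cM(r)&=-d_r^*d_r-\Big(W''-\frac{2\beta-1}{r}W'\Big)W^{-1}\\
&=\sum_{N\geq 1}\frac{\cM_{2N}}{(N-1)!^2}\Big(\frac{r^2}{4}\Big)^{N-1}.
\end{split}
\end{equation}
When $k=0$ the term $d_rd_r^*$ vanishes, so $W=S=\sqrt V$ and $\cM(r)$ is
Juhl's generating function.

For a composition $I=(I_1,\ldots,I_\ell)$, that is, a list of positive
integers, write $|I|_j=I_1+\cdots+I_j$ and $|I|=|I|_\ell$. Put
$\cM_{2I}=\cM_{2I_1}\cdots\cM_{2I_\ell}$, and similarly for other sequences of
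operators. In a composition written as $(I,a)$, $I$ may be empty. Juhl's
constants are
\begin{align*}
n_I&=(|I|-1)!^2\prod_{j=1}^\ell\frac{1}{(I_j-1)!^2}
\prod_{j=1}^{\ell-1}\frac{1}{|I|_j\,(|I|-|I|_j)},\\
m_I&=(-1)^{\ell+1}|I|!\,(|I|-1)!\prod_{j=1}^\ell\frac{1}{I_j!\,(I_j-1)!}
\prod_{j=1}^{\ell-1}\frac{1}{I_j+I_{j+1}}.
\end{align*}

\begin{theorem}\label{explicit}{\bf Explicit formulae for forms.}
Let $0\leq k\leq n/2$ and let $N$ be admissible. On $k$-forms,
\begin{equation}\label{Pex}
P_{2N}=\sum_{|I|=N}n_I\cM_{2I},
\end{equation}
and on closed $k$-forms,
\begin{equation}\label{Qex}
(-1)^NQ_{2N}=\sum_{|(I,a)|=N}n_{(I,a)}\,a!\,(a-1)!\,2^{2a}\cM_{2I}W_{2a}.
\end{equation}
\end{theorem}

\begin{theorem}\label{recursive}{\bf Recursive formulae for forms.}
Let $0\leq k\leq n/2$ and let $N$ be admissible. On $k$-forms,
\begin{equation}\label{Prec}
P_{2N}=-\sum_{\substack{|I|=N\\ I\neq(N)}}m_IP_{2I}+\cM_{2N},
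\end{equation}
and on closed $k$-forms,
\begin{equation}\label{Qrec}
(-1)^NQ_{2N}=-\sum_{\substack{|(I,a)|=N\\ a<N}}m_{(I,a)}(-1)^aP_{2I}Q_{2a}
+N!\,(N-1)!\,2^{2N}W_{2N}.
\end{equation}
\end{theorem}

The case $k=0$ is Theorems 1.1--1.4 of \cite{FG2}. For $N=1$ one recovers
Branson's second order operator (see \cite{B}):
$$
P_2=-d^*d-\frac{\beta-1}{\beta+1}\,dd^*-(\beta-1)(\mathsf J-2\mathsf P),
$$
where the Schouten tensor $\mathsf P$ acts as a derivation and $\mathsf J$ is
its trace.

Equation \eqref{Wdef} is solved by
$$
W^{-1}=1+\sum_{I}r^{2|I|}\,\cN_{2I}
\prod_{j=1}^\ell\frac{1}{4|I|_j\,(|I|_j+\beta)}.
$$
So Theorem~\ref{explicit} expresses $P_{2N}$ and $Q_{2N}$ as polynomials in two
sequences of self-adjoint operators of order at most two, the Taylor
coefficients of $\cN(r)$ and of $d_r^*d_r$. For functions a single sequence
suffices. For $k\geq 1$ no single sequence of second order operators on
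$k$-forms gives formulae of the shape \eqref{Pex} or \eqref{Prec}, whatever
constants are used: in flat space $P_4-cP_2^2$ has order four for every $c$
(Proposition~\ref{flat}).

One can, however, use a single second order sequence acting on
$\Lambda^k\oplus\Lambda^{k-1}$. Set
$U=\big(S''-(2\beta-1)r^{-1}S'\big)S^{-1}$ and
\begin{equation}\label{matrix}
\bM(r)=\begin{pmatrix}
-d_r^*d_r-d_rd_r^*-U & 2(rd_r)'(S^*)^{-1}\\[2pt]
2r^{-1}d^*(S^*)' & -d^*VdV^{-1}
\end{pmatrix},
\end{equation}
where all products are compositions. Define $\bM_{2N}$ by expanding $\bM(r)$
as in \eqref{Mdef}.

\begin{theorem}\label{second}{\bf Explicit formula with second order blocks.}
Let $0\leq k\leq n/2$ and let $N$ be admissible. For every $k$-form $f$,
$$
\begin{pmatrix}P_{2N}f\\ G_{2N}f\end{pmatrix}
=\sum_{|I|=N}n_I\,\bM_{2I}
\begin{pmatrix}f\\ (\beta+N)^{-1}d^*f\end{pmatrix}.
$$
\end{theorem}

Now suppose that $M$ is spin, with Dirac operator $\Dir$. For odd $N$, with
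$N<n$ if $n$ is even, let $\cD_N=\Dir^N+\cdots$ be the conformal power of
$\Dir$ constructed from $g_+$ in \cite{GMP}; the definition is recalled in
\S\ref{spinors}. Identify the spinor bundles of the metrics $h_r$ by parallel
transport along the $r$-lines of $dr^2+h_r$. With $V$ now the scalar volume
ratio, define first order operators $\cA_1=\Dir,\cA_3,\ldots$ by
\begin{equation}\label{Adef}
\cA(r)=V^{1/2}\,\Dir_{h_r}V^{-1/2}
=\sum_{j\geq 0}\frac{\cA_{2j+1}}{j!^2}\Big(-\frac{r^2}{4}\Big)^j.
\end{equation}
If $I$ is a composition of an odd number into odd parts, let $e_j$ be
whichever of $|I|_j$ and $|I|-|I|_j$ is even, and set (with $0!!=1$)
\begin{align*}
\hat n_I&=(|I|-1)!!^2\prod_{j=1}^\ell\frac{1}{(I_j-1)!!^2}
\prod_{j=1}^{\ell-1}\frac{1}{e_j},\\
\hat m_I&=(-1)^{(\ell-1)/2}(|I|-1)!!^2\prod_{j=1}^\ell\frac{1}{(I_j-1)!!^2}
\prod_{j=1}^{\ell-1}\frac{1}{I_j+I_{j+1}}.
\end{align*}

\begin{theorem}\label{dirac}{\bf Explicit and recursive formulae for spinors.}
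Let $N$ be odd, with $N<n$ if $n$ is even. Then
\begin{equation}\label{Dform}
\cD_N=\sum_{|I|=N}\hat n_I\cA_I,\qquad\quad
\cD_N=-\sum_{\substack{|I|=N\\ I\neq(N)}}\hat m_I\cD_I+\cA_N,
\end{equation}
where both sums run over compositions into odd parts.
\end{theorem}

For example, $\cD_3=\Dir^3+\cA_3$ and
$$
\cD_5=\Dir^5+2\Dir^2\cA_3+\Dir\cA_3\Dir+2\cA_3\Dir^2+\cA_5.
$$
Fischmann \cite{F} found decompositions into first order operators for
$N\leq 5$ and predicted a full analogue of Juhl's formulae; see also
\cite{FKS}. Theorem~\ref{dirac} establishes this for the operators $\cD_N$.

For Einstein metrics, product formulae of all orders are known: see \cite{GS},
\cite{FS2} for forms and \cite{FKS} for spinors. For general metrics the
operators on forms were described through boundary problems in \cite{AG} and
by holographic formulae in \cite{GLW}. Formulae of Juhl's type for the
Ovsienko--Redou operators on densities are proved in \cite{CY}. We know of no
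earlier formulae of this type for forms of positive degree.

Our proofs never use the Einstein condition. They apply for all $N$ once a
series $h_r$ in $r^2$ has been chosen. In particular the restrictions on $N$
can be dropped when $g$ is Einstein or locally conformally flat, using the
canonical $h_r$ of \cite{FG1}.

As in \cite{GZ} and \cite{AG}, the operators $P_{2N}$ can be read off from
formal solutions of an eigenvalue equation for $g_+$, here
\begin{equation}\label{proca}
d_+^*d_+\omega=(\beta^2-\nu^2)\,\omega.
\end{equation}
The main idea of \cite{FG2} is to conjugate by $\sqrt V$, and we begin by
conjugating by $S$. For $k\geq 1$ this is not enough. The tangential and normal
parts of $\omega$ are coupled, and eliminating the normal part leaves a
potential which depends on $\nu$. The new step is to alter the tangential part
by an exact form, found from an operator Riccati equation. This reduces
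\eqref{proca} to
\begin{equation}\label{key}
\big[(r\pa_r)^2-\nu^2+r^2\cM(r)\big]\varphi=0,
\end{equation}
whose potential is independent of $\nu$. Moreover $r^{-\beta}Wf$ solves
\eqref{key} with $\nu=\beta$ whenever $f$ is closed. We prove these facts in
\S\ref{radial}.

In \S\ref{exsect} the explicit formulae are obtained as residues in $\nu$ of
the series solution of \eqref{key}. In \S\ref{recsect} the recursive formulae
are obtained from its partial fraction expansion. The residue identity used
there is a version of Juhl's factorization identities for residue families
\cite{J1}, \cite{J3}, and the argument is a noncommutative form of Gasymov's
\cite{Ga} for Schr\"odinger operators with exponential potentials. It needs
neither the combinatorial identities of \cite{FG2} nor the lemma of
Krattenthaler used there. The same method is applied to spinors in
\S\ref{spinors}.

\section{The Radial Equation}\label{radial}

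All series in $r$ are formal, and $\nu$ is a complex parameter. We write
$\theta$ for the operator $r\pa_r$, and $\dot C=rC'$ for a series $C$ of
operators on $M$.

The endomorphism $V$ is self-adjoint. Both $S^*S$ and $V$ solve
$2C'=V'V^{-1}C+CV^{-1}V'$ with $C(0)=1$, so $S^*S=V$. Consequently
$$
H:=\dot SS^{-1}=\tfrac12(S^*)^{-1}\dot VS^{-1}
$$
is self-adjoint. It is even in $r$ and vanishes at $r=0$. On $j$-forms on $M$
set
$$
E=r^{n/2-j}S^{-1},\qquad B=n/2-j-H,\qquad D=rd_r.
$$
Then $E^{-1}dE=D$ and $E^{-1}\theta E=\theta+B$. Since $d^2=0$ and $d$ commutes
with $\theta$,
\begin{equation}\label{comm}
D^2=0,\qquad \dot D=DB-BD,\qquad \dot D^*=BD^*-D^*B.
\end{equation}
Let $(a,b)$ denote the form $Ea+r^{-1}dr\wedge Eb$. Because $S^*S=V$, the
$L^2$ pairing of $g_+$ becomes the pairing of $g$ on each component, with
measure $r^{-1}dr\,dv_g$. Hence
\begin{align*}
d_+(a,b)&=\big(Da,\ (\theta+B)a-Db\big),\\
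d_+^*(a,b)&=\big(D^*a+(B-\theta)b,\ -D^*b\big).
\end{align*}
Put $\kappa=\beta^2-\nu^2$. For a $k$-form $\omega=(u,v)$, equation
\eqref{proca} is therefore the system
\begin{equation}\label{system}
p=(\theta+B)u-Dv,\qquad (B-\theta)p+D^*Du=\kappa u,\qquad -D^*p=\kappa v.
\end{equation}

On $k$-forms set $K=\dot WW^{-1}$ and $\Phi=K-H$. After multiplication on the
left by $r^2W$, equation \eqref{Wdef} reads
\begin{equation}\label{KH}
K^2-\dot K-2\beta K=r^2\cN=DD^*+H^2-\dot H-2\beta H.
\end{equation}
In particular $\cN$ is self-adjoint. Since $B=\beta-H$ on $k$-forms,
\eqref{KH} is equivalent to the Riccati equation
\begin{equation}\label{riccati}
\dot\Phi+B\Phi+\Phi B=\Phi^2-DD^*.
\end{equation}

\begin{lemma}\label{Xi}
There is an even series $\Xi$ of self-adjoint differential operators on
$(k-1)$-forms such that $\Phi=D\Xi D^*$. In particular $\Phi$ is self-adjoint,
$D\Phi=0$ and $\Phi D^*=0$.
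\end{lemma}

\begin{proof}
On $(k-1)$-forms $B=\beta+1-H$. So the $r^{2j}$ coefficient of the equation
$$
\dot\Xi+B\Xi+\Xi B=\Xi D^*D\Xi-1
$$
expresses $2(j+\beta+1)$ times the $r^{2j}$ coefficient of $\Xi$ in terms of
earlier ones. There is thus a unique even solution, and by uniqueness it is
self-adjoint. For $\Psi=D\Xi D^*$, \eqref{comm} gives
$$
\dot\Psi+B\Psi+\Psi B=D(\dot\Xi+B\Xi+\Xi B)D^*=\Psi^2-DD^*.
$$
But \eqref{riccati} has only one even solution vanishing at $r=0$, since
$j+\beta\neq 0$ for $j\geq 1$. Hence $\Psi=\Phi$.
\end{proof}

Definition \eqref{Mdef} says that $r^2\cM=-D^*D-(\dot K+K^2-2\beta K)$. Thus
$\cM(r)$ is self-adjoint, and since $B-\Phi=\beta-K$,
\begin{equation}\label{factor}
(B-\Phi-\theta)(\theta+B-\Phi)+D^*D=\beta^2-\theta^2-r^2\cM.
\end{equation}

\begin{proposition}\label{reduce}
Suppose that $\kappa\neq 0$ and that $\varphi$ solves \eqref{key}. Then
\begin{equation}\label{uvp}
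p=(\theta+B-\Phi)\varphi,\qquad v=-\kappa^{-1}D^*p,\qquad
u=\varphi+\kappa^{-1}\Phi p=\varphi-D\Xi v
\end{equation}
solve \eqref{system}.
\end{proposition}

\begin{proof}
The third equation holds by definition. By \eqref{factor}, equation
\eqref{key} says that $(B-\Phi-\theta)p+D^*D\varphi=\kappa\varphi$. Since
$Du=D\varphi$, this is the second equation. Applying $\Phi$ to the second
equation gives $\Phi\theta p=\Phi Bp-\kappa\Phi u$. Therefore, by
\eqref{riccati},
\begin{align*}
(\theta+B)u&=p+\Phi\varphi+\kappa^{-1}(\dot\Phi+B\Phi+\Phi B)p-\Phi u\\
&=p-\kappa^{-1}\Phi^2p+\kappa^{-1}(\Phi^2-DD^*)p=p+Dv,
\end{align*}
which is the first equation.
\end{proof}

\begin{lemma}\label{closed}
If $df=0$, then $\varphi=r^{-\beta}Wf$ solves \eqref{key} with $\nu=\beta$.
\end{lemma}

\begin{proof}
We have $(\theta+\beta-K)\varphi=0$ by the definition of $K$. By
Lemma~\ref{Xi}, $\theta(dS^{-1}Wf)=dS^{-1}\Phi Wf=0$. Hence $dS^{-1}Wf=df=0$,
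so $D\varphi=0$. Now use \eqref{factor}.
\end{proof}

If the normal component is retained, \eqref{system} gives a second equation of
the form \eqref{key}.

\begin{proposition}\label{pair}
Suppose that $\kappa\neq0$ and that $u,v,p$ solve \eqref{system}. Set
$\sigma=-r^{-1}S^*v$. Then the column vector with entries $u,\sigma$ is
annihilated by $\theta^2-\nu^2+r^2\bM(r)$.
\end{proposition}

\begin{proof}
By \eqref{comm}, $D^*$ commutes with $B-\theta$. Applying $D^*$ to the second
equation of \eqref{system} and using the third gives
\begin{equation}\label{gauge}
(B-\theta)v=-D^*u.
\end{equation}
With \eqref{comm} this yields $(B-\theta)Dv=-2\dot Dv-DD^*u$. On $k$-forms,
$(B-\theta)(\theta+B)=\beta^2-\theta^2+r^2U$, because
$r^2U=\dot H+H^2-2\beta H$. Substituting the first equation of \eqref{system}
into the second now gives
$$
(\theta^2-\nu^2)u=(D^*D+DD^*+r^2U)u+2\dot Dv.
$$
This is the first row, since $\dot Dv=-r^2(rd_r)'(S^*)^{-1}\sigma$.

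For the second row, note that $S^*D^*=rd^*S^*$ and $\dot S^*=S^*H$. So the
third equation of \eqref{system} reads $d^*S^*p=\kappa\sigma$, and
\eqref{gauge} reads $(\theta-\beta)\sigma=-d^*S^*u$. Apply $\theta+\beta$ to
the latter:
\begin{align*}
(\theta^2-\beta^2)\sigma&=-d^*S^*(p+Dv+2Hu)\\
&=-\kappa\sigma+r^2d^*VdV^{-1}\sigma-2d^*\dot S^*u.\qedhere
\end{align*}
\end{proof}

\section{Explicit Formulae}\label{exsect}

We first solve \eqref{key}. For this purpose the $\cM_{2a}$ may be elements of
any associative algebra. Put $x_a=\cM_{2a}/(a-1)!^2$ and
$T(\nu)=\sum_{j\geq0}T_j(\nu)(r^2/4)^j$ with $T_0=1$. Then $r^{-\nu}T(\nu)$
solves \eqref{key} exactly when
\begin{equation}\label{Trec}
j(\nu-j)T_j=\sum_{a=1}^jx_aT_{j-a},\qquad j\geq 1.
\end{equation}
Iterating, and writing $b_j=N-|I|_j$ with $b_0=N$, we find
\begin{equation}\label{Tsum}
T_N(\nu)=\sum_{|I|=N}x_{I_1}\cdots x_{I_\ell}
\prod_{j=0}^{\ell-1}\frac{1}{b_j(\nu-b_j)}.
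\end{equation}
The $b_j$ are distinct, so $T_N$ has at most simple poles, at $\nu=1,\ldots,N$.
Let $R_N=\Res_{\nu=N}T_N$. Comparison with the definition of $n_I$ gives
\begin{equation}\label{Rsum}
N!\,(N-1)!\,R_N=\sum_{|I|=N}n_I\cM_{2I}.
\end{equation}

Next we relate residues to powers of $\Dt$. Say that an ambient form $F$ has
\emph{weight} $w$ if $\nt_XF=wF$, and put $z=-|X|^2/4=t^2r^2/4$. The identity
$\nt X=\operatorname{Id}$ gives the following standard relations (cf.\
\cite{BG}) for a form $F$ of degree $i$ and weight $w$:
\begin{gather}
\Dt(z^jF)=z^j\Dt F-j(w+n/2+j)z^{j-1}F,\label{sl2}\\
\Dt(X^\flat\wedge F)=X^\flat\wedge\Dt F+2\dt F,\qquad
\Dt\,\iota_XF=\iota_X\Dt F-2\dt^*F,\label{XF}\\
\dt^*(X^\flat\wedge F)=-X^\flat\wedge\dt^*F-(n+2-i+w)F.\label{divXF}
\end{gather}
The next lemma is the argument of \cite{GJMS}, in the residue form of
\cite{GZ}.

\begin{lemma}\label{ambient}
Let $F^\nu=\sum_{j\geq0}z^jF_j^\nu$ be formal ambient forms of weight
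$\nu-n/2$ with $\Dt F^\nu=0$, where the components of $F_j^\nu$ are independent
of $\rho$ and meromorphic in $\nu$. Suppose that $F_0^\nu$ is regular at
$\nu=N$. Then so is $F_j^\nu$ for $j<N$, and $F_N^\nu$ has at most a simple pole
there. If $F$ has weight $N-n/2$ and equals $F_0^N$ at $\rho=0$, then
$$
\Dt^NF|_{\rho=0}=N!\,(N-1)!\,\Res_{\nu=N}F_N^\nu.
$$
\end{lemma}

\begin{proof}
By \eqref{sl2}, the equation $\Dt F^\nu=0$ determines $j(\nu-j)F_j^\nu$ from the
earlier coefficients, holomorphically in $\nu$. This proves the first
assertion. If $zF'$ has weight $N-n/2$, then \eqref{sl2} gives
$$
\Dt^N(zF')=z\Dt^NF'-\sum_{i=0}^{N-1}(N-1-2i)\Dt^{N-1}F'=z\Dt^NF'.
$$
So we may take $F=\sum_{j<N}z^jF_j^N$. Now
$$
\Dt\sum_{j<N}z^jF_j^\nu=N(\nu-N)z^{N-1}F_N^\nu+O(z^N).
$$
Letting $\nu\to N$ gives $\Dt F=Nz^{N-1}R+O(z^N)$, where the residue $R$ has
weight $-N-n/2$. Since $\Dt(z^jR)=j(N-j)z^{j-1}R+O(z^j)$, applying $\Dt$ a
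further $N-1$ times gives $N(N-1)!^2R$ at $\rho=0$.
\end{proof}

Fix a $k$-form $f$. Let $\varphi=r^{-\nu}T(\nu)f$, define $u,v,p$ by
\eqref{uvp}, and let $\sigma=\kappa^{-1}d^*S^*p$ as in
Proposition~\ref{pair}. Then $r^\nu u$ and $r^\nu\sigma$ are series in $r^2$
with coefficients rational in $\nu$. Since $r^\nu p=(\beta-\nu)f+O(r^2)$, their
constant terms are $f$ and $d^*f/(\beta+\nu)$. The form $\omega=(u,v)$ solves
\eqref{proca}, so also $d_+^*\omega=0$. With $\tau=rt$, set
\begin{equation}\label{Fnu}
F^\nu=\tau^{\nu-\beta}\omega
=t^{\nu-\beta}r^\nu\big(S^{-1}u+d\rho\wedge V^{-1}\sigma\big).
\end{equation}
We have $\gt=\tau^2g_+-d\tau^2$ and $X=\tau\pa_\tau$. On this cone, a coclosed
$k$-form $\omega$ for $g_+$ satisfies
$$
\dt^*(\tau^w\omega)=0,\qquad
\dt^*\dt(\tau^w\omega)=\tau^{w-2}\big(d_+^*d_++w(w+2\beta)\big)\omega.
$$
Taking $w=\nu-\beta$, we see that $F^\nu$ has weight $\nu-n/2$ and
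\begin{equation}\label{harm}
\Dt F^\nu=0,\qquad \dt^*F^\nu=0,\qquad \iota_X\dt F^\nu=(\nu-\beta)F^\nu.
\end{equation}

\begin{proof}[Proof of \eqref{Pex} and Theorem~\ref{second}]
Let $J_\nu=\iota_X\Dt+2\nu\dt^*$. By \eqref{XF},
$\iota_X\Dt^{N+1}=\Dt^NJ_N$. By \eqref{XF}, \eqref{divXF} and \eqref{harm},
$$
J_\nu(X^\flat\wedge F^\nu)=\big[2(\nu-\beta)-2\nu(\nu+\beta+2)\big]F^\nu
=-2(\nu+1)(\nu+\beta)F^\nu.
$$
If $zF'$ has weight $\nu-n/2+1$, then at $\rho=0$ we have $\Dt(zF')=-\nu F'$
and $\dt^*(zF')=\frac12\iota_XF'$, so $J_\nu(zF')$ vanishes there. The forms
$X^\flat\wedge F^\nu$ and $X^\flat\wedge t^{\nu-\beta}f$ agree at $\rho=0$.
Hence
$$
J_\nu(X^\flat\wedge t^{\nu-\beta}f)|_{\rho=0}=-2(\nu+1)(\nu+\beta)F_0^\nu .
$$
Since $\beta+N>0$, $F_0^\nu$ is regular at $\nu=N$, and this equation persists
there. So \eqref{Pdef} and Lemma~\ref{ambient} give
\begin{equation}\label{PG}
P_{2N}f+d\rho\wedge G_{2N}f=N!\,(N-1)!\,\Res_{\nu=N}F_N^\nu|_{t=1}.
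\end{equation}

Let $u_j,\sigma_j$ be the coefficients of $(r^2/4)^j$ in $r^\nu u$ and
$r^\nu\sigma$. By Lemma~\ref{ambient} and \eqref{Fnu} they are regular at
$\nu=N$ for $j<N$. This holds also in the critical case, where $\kappa$
vanishes at $\nu=N$. So the residue in \eqref{PG} is that of
$u_N+d\rho\wedge\sigma_N$. By \eqref{uvp},
$$
u-\varphi=r^2d_r\Xi(S^*)^{-1}\sigma.
$$
Thus $u_N-T_Nf$ involves only the $\sigma_j$ with $j<N$ and has no residue at
$\nu=N$. Therefore
\begin{equation}\label{PR}
P_{2N}=N!\,(N-1)!\,R_N,
\end{equation}
and \eqref{Pex} follows from \eqref{Rsum}.

By Proposition~\ref{pair}, the pair $u_N,\sigma_N$ is obtained by applying
\eqref{Tsum}, formed with $\bM$ in place of $\cM$, to the pair
$f,\ d^*f/(\beta+\nu)$. Theorem~\ref{second} now follows from \eqref{PG} and
\eqref{Rsum} for $\bM$.
\end{proof}

\begin{proof}[Proof of \eqref{Qex} and \eqref{PQ}]
Let $f$ be closed and put $f_j=2^{2j}W_{2j}f$, $f_0=f$. By
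Lemma~\ref{closed}, $j(\beta-j)f_j=\sum_{a=1}^jx_af_{j-a}$. Define
$Z(\nu)=\sum_jZ_j(\nu)(r^2/4)^j$ by $Z_0=0$ and
\begin{equation}\label{Zrec}
j(\nu-j)Z_j=jf_j+\sum_{a=1}^jx_aZ_{j-a},\qquad j\geq 1.
\end{equation}
Then the sequence $f_j+(\beta-\nu)Z_j$ satisfies \eqref{Trec}, so
\begin{equation}\label{TZ}
T(\nu)f=Wf+(\beta-\nu)Z(\nu).
\end{equation}
Iteration of \eqref{Zrec} shows that $Z_N$ is given by \eqref{Tsum} with the
last factor $x_a$ of each monomial replaced by $af_a$. So $Z_N$ has at most
simple poles, at $1,\ldots,N$, and $q_N=\Res_{\nu=N}Z_N$ satisfies
\begin{equation}\label{qsum}
N!\,(N-1)!\,q_N=\sum_{|(I,a)|=N}n_{(I,a)}\,a!\,(a-1)!\,\cM_{2I}f_a.
\end{equation}

To identify $q_N$, consider
$$
\Omega^\nu=\frac{X^\flat\wedge\dt F^\nu}{\nu-\beta}
=\frac{\tau^{\nu-\beta}X^\flat\wedge d_+\omega}{\nu-\beta},
$$
where we used $X^\flat=-\tau\,d\tau$. This form has weight $\nu-n/2$, and
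$\Dt\Omega^\nu=0$ by \eqref{XF} and \eqref{harm}. At $\rho=0$ we have
$X^\flat=t^2d\rho$, so $df=0$ implies that
$\Omega^\nu=X^\flat\wedge Y^\flat\wedge t^{\nu-\beta}f$ there. Thus
Lemma~\ref{ambient} applies to $\Omega^\nu$, whether or not $N=\beta$.

The normal part of $d_+\omega$ is $r^{-1}dr\wedge r^\beta S^{-1}p$. Also
$X^\flat\wedge r^{-1}dr=-X^\flat\wedge Y^\flat$ and
$\iota_X\iota_Y(X^\flat\wedge Y^\flat)=1$. Using \eqref{uvp}, \eqref{TZ} and
$\dot W=KW$, we obtain at $t=1$
$$
\iota_X\iota_Y\Omega^\nu=\frac{r^\nu S^{-1}p}{\beta-\nu}
=S^{-1}\big[Wf+(\theta+\beta-\nu-K)Z(\nu)\big].
$$
The coefficient of $(r^2/4)^N$ on the right has residue $(\beta+N)q_N$ at
$\nu=N$. So \eqref{Qdef} and Lemma~\ref{ambient} give
\begin{equation}\label{Qq}
(-1)^NQ_{2N}f=N!\,(N-1)!\,q_N.
\end{equation}
Now \eqref{Qex} is \eqref{qsum}. Finally, \eqref{TZ} gives
$R_Nf=(\beta-N)q_N$, which is \eqref{PQ}.
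\end{proof}

\noindent{\it Remark.} The operators induced by $\Dt^N$ on the full bundles of
ambient forms along $M$ (form tractors) are simpler to handle. Trivialize by
parallel transport along the $\rho$-lines in $\{t=1\}$ and then along the
$t$-lines. The ambient curvature annihilates $X$, so the connection form is
independent of $t$ and has no $dt$ or $d\rho$ component. The calculation of
\cite[\S2]{FG2} then applies, with the Laplacian of $h_r$ replaced by the
coupled Laplacian plus the Weitzenb\"ock term. It gives \eqref{Pex} for these
operators, with self-adjoint blocks. As $n_I$ is invariant under reversal of
$I$, they are self-adjoint. So passing to their self-adjoint parts in
\eqref{Pdef} and \eqref{Qdef} would change nothing.

\section{Recursive Formulae}\label{recsect}

So far we have used only the last pole of $T_N$ and of $Z_N$. The recursive
formulae come from the others.

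\begin{lemma}\label{residues}
For $a\geq 1$ and $i\geq 0$,
$$
\Res_{\nu=a}T_{a+i}=T_i(-a)R_a,\qquad \Res_{\nu=a}Z_{a+i}=T_i(-a)q_a.
$$
\end{lemma}

\begin{proof}
Let $C_i$ denote either left-hand side. For $j<a$, $T_j$ and $Z_j$ are regular
at $\nu=a$, and the term $jf_j$ in \eqref{Zrec} has no pole. Taking residues in
\eqref{Trec} or \eqref{Zrec} with $j=a+i$ therefore gives
$$
i(-a-i)\,C_i=\sum_{b=1}^ix_bC_{i-b},\qquad i\geq 1.
$$
This is \eqref{Trec} at $\nu=-a$, so $C_i=T_i(-a)C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recursive}]
For $N\geq1$ the rational functions $T_N$ and $Z_N$ have only simple poles and
vanish at infinity. By Lemma~\ref{residues},
\begin{equation}\label{partial}
T_N(\nu)=\sum_{a=1}^N\frac{T_{N-a}(-a)R_a}{\nu-a},\qquad
Z_N(\nu)=\sum_{a=1}^N\frac{T_{N-a}(-a)q_a}{\nu-a}.
\end{equation}
Evaluate the first equation at negative integers and iterate. For $i\geq 1$
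the result is
\begin{equation}\label{Tneg}
T_i(-a)=\sum_{|I|=i}
\frac{(-1)^\ell R_{I_1}\cdots R_{I_\ell}}
{(I_1+I_2)\cdots(I_{\ell-1}+I_\ell)(I_\ell+a)}.
\end{equation}
By \eqref{PR} and the definition of $m_I$, this says that
\begin{equation}\label{Tm}
\frac{N!\,(N-1)!}{a!\,(a-1)!}\,T_{N-a}(-a)=\sum_{|I|=N-a}m_{(I,a)}P_{2I},
\end{equation}
which holds trivially for $a=N$ as well.

As $\nu\to\infty$, \eqref{Trec} and \eqref{Zrec} show that $\nu T_N\to x_N/N$
and $\nu Z_N\to f_N$. Comparison with \eqref{partial} gives
$$
\frac{x_N}{N}=\sum_{a=1}^NT_{N-a}(-a)R_a,\qquad
f_N=\sum_{a=1}^NT_{N-a}(-a)q_a.
$$
Multiply by $N!\,(N-1)!$ and use \eqref{Tm}, \eqref{PR} and \eqref{Qq}. We
obtain
\begin{align*}
\cM_{2N}&=\sum_{|(I,a)|=N}m_{(I,a)}P_{2I}P_{2a},\\
N!\,(N-1)!\,2^{2N}W_{2N}f&=\sum_{|(I,a)|=N}m_{(I,a)}(-1)^aP_{2I}Q_{2a}f.
\end{align*}
Since $m_{(N)}=1$, these are \eqref{Prec} and \eqref{Qrec}.
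\end{proof}

We can now show that the higher order of the $\cM_{2N}$ for $k\geq 1$ is
unavoidable.

\begin{proposition}\label{flat}
Let $g$ be flat and $1\leq k\leq n/2$. For $N\geq 2$, $\cM_{2N}$ is a nonzero
multiple of $(dd^*)^N$. The operator $P_4-cP_2^2$ has order four for every
constant $c$.
\end{proposition}

\begin{proof}
Here $h_r=g$, $H=0$ and $K=\Phi$. By \eqref{riccati},
$\Phi=\sum_{j\geq1}\alpha_j(-r^2dd^*)^j$, where
$$
2(1+\beta)\alpha_1=1,\qquad
2(j+\beta)\alpha_j=\sum_{i=1}^{j-1}\alpha_i\alpha_{j-i}\quad(j\geq2).
$$
So all $\alpha_j$ are positive. Equation \eqref{KH} gives
$\cM(r)=-d^*d-dd^*-2r^{-1}\Phi'$, which proves the first statement. By
\eqref{Prec}, $P_4-cP_2^2=(1-c)P_2^2+\cM_4$. For $c=1$ this has order four by
the first statement. For $c\neq1$ its symbol at a non-null covector $\xi$ acts
by $(1-c)|\xi|^4$ on the nonzero space $\ker\iota_\xi\subset\Lambda^k$.
\end{proof}

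\section{Spinors}\label{spinors}

We recall the construction of $\cD_N$ from \cite{GMP}, following
\cite{FS1} and \cite{FKS}. Identify the spinor bundle of $g_+$ with that of
$dr^2+h_r$, and trivialize the latter along the $r$-lines by parallel
transport. Its restriction to $M$ is the spinor bundle of $g$ if $n$ is even.
If $n$ is odd it is the sum of two copies, and $\Dir_{h_r}$ is then understood
to act as $\Dir_{h_r}\oplus(-\Dir_{h_r})$. Clifford multiplication
$\mathsf e$ by $\pa_r$ satisfies $\mathsf e^2=-1$ and anticommutes with
$\Dir_{h_r}$. Conformal covariance and the hypersurface formula of \cite{BGM}
give
\begin{equation}\label{Dplus}
\Dir_{g_+}=\mathsf e\Big(\theta-\frac n2+\frac{\dot V}{2V}-r\Dir_{h_r}\Big).
\end{equation}
Parallel tangential vector fields solve $\xi'=-\frac12h_r^{-1}h_r'\xi$ and so
are even in $r$. Hence $\Dir_{h_r}$ is even in $r$, as \eqref{Adef} asserts.

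Consider formal solutions of $\Dir_{g_+}\psi=\mp\frac{i\nu}{2}\psi$ of the form
$$
\psi=r^{(n-\nu)/2}\sum_{j\geq0}\psi_jr^j,\qquad \mathsf e\,\psi_0=\pm i\psi_0.
$$
For odd $N$ the map $\psi_0\mapsto\psi_N$ has a simple pole at $\nu=N$. The
operator $\cD_N$ is the constant multiple of its residue with leading term
$\Dir^N$. (For $n$ odd one obtains $\cD_N\oplus(-\cD_N)$. Every monomial in
\eqref{Dform} has an odd number of factors, so it suffices to prove
\eqref{Dform} on the doubled bundle.)

\begin{proof}[Proof of Theorem~\ref{dirac}]
For odd $a$ put $c_a=(-1)^{(a-1)/2}(a-1)!!^2$ and $y_a=\cA_a/c_a$, so that
$r\cA(r)=\sum_{a\text{ odd}}y_ar^a$. Reusing the letter $T$, write
$$
\psi=r^{(n-\nu)/2}V^{-1/2}\sum_{j\geq0}r^jT_j(\nu)\psi_0,\qquad T_0=1.
$$
The $y_a$ anticommute with $\mathsf e$, so by induction $T_j\psi_0$ lies in the
$\pm(-1)^ji$ eigenbundle of $\mathsf e$. For either choice of sign,
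\eqref{Dplus} turns the eigenvalue equation into
\begin{equation}\label{Drec}
\gamma_j(\nu)T_j=\sum_{a\leq j,\ a\text{ odd}}y_aT_{j-a},\qquad
\gamma_j(\nu)=\begin{cases}j,&j\text{ even},\\ j-\nu,&j\text{ odd}.\end{cases}
\end{equation}
From now on all compositions have odd parts. As in \eqref{Tsum},
$$
T_j(\nu)=\sum_{|I|=j}y_{I_1}\cdots y_{I_\ell}
\prod_{i=0}^{\ell-1}\frac{1}{\gamma_{j-|I|_i}(\nu)}.
$$
So $T_j$ has at most simple poles, at the odd positive integers $\leq j$. For
$j\geq1$ it vanishes at infinity, because each product contains the factor
$1/(I_\ell-\nu)$.

Let $N$ be odd and $R_N=\Res_{\nu=N}T_N$. The factor $V^{-1/2}$ does not affect
the residue of $\psi_N$, since the earlier $T_j$ are regular at $N$. If $|I|=N$,
then $\ell$ is odd, and for $1\leq i<\ell$ the number $\gamma_{N-|I|_i}(N)$
equals $e_i$ for $i$ odd and $-e_i$ for $i$ even. Hence
$$
R_N=-\sum_{|I|=N}\frac{(-1)^{(\ell-1)/2}\,y_{I_1}\cdots y_{I_\ell}}
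{e_1\cdots e_{\ell-1}}.
$$
Only $I=(1,\ldots,1)$ contributes a term of order $N$, namely $-\Dir^N/c_N$.
Therefore $\cD_N=-c_NR_N$. Since
\begin{equation}\label{sign}
\frac{c_N}{c_{I_1}\cdots c_{I_\ell}}
=(-1)^{(\ell-1)/2}(N-1)!!^2\prod_{j=1}^\ell\frac{1}{(I_j-1)!!^2},
\end{equation}
this proves the first formula in \eqref{Dform}.

For odd $a$ and every $i\geq1$ we have $\gamma_{a+i}(a)=\gamma_i(-a)$: both
sides equal $i$ if $i$ is even, and $a+i$ if $i$ is odd. Taking residues in
\eqref{Drec}, as in Lemma~\ref{residues}, gives
$\Res_{\nu=a}T_{a+i}=T_i(-a)R_a$. So the first equation of \eqref{partial} and
its consequence \eqref{Tneg} hold here too, with $a$ and all $I_j$ odd. For odd
$N$, \eqref{Drec} shows that $\nu T_N\to-y_N$ as $\nu\to\infty$. Thus
$$
-y_N=\sum_{a\leq N,\ a\text{ odd}}T_{N-a}(-a)R_a
=\sum_{|I|=N}\frac{R_{I_1}\cdots R_{I_\ell}}
{(I_1+I_2)\cdots(I_{\ell-1}+I_\ell)},
$$
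where no sign appears because $\ell$ is odd. Substitute $R_a=-\cD_a/c_a$,
multiply by $-c_N$ and use \eqref{sign}. The result is
$\cA_N=\sum_{|I|=N}\hat m_I\cD_I$, which is the second formula in
\eqref{Dform}.
\end{proof}

\end{document}
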